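# The spectral theorem for synaptic algebras from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foulis proved that every element $a$ of a synaptic algebra determines, and is determined by, a spectral resolution. His proof passes through the theory of spectral compression bases. We give a short proof from the axioms, using two elementary lemmas and no outside results. The positive part $(\lambda-a)^+$ is the maximum of $(\lambda-a)q$ over the projections $q$ commuting with $a$. Comparing the maximizers at two values of $\lambda$ gives one inequality, from which monotonicity, right continuity, the jump formula and the spectral integral all follow. The same lemmas yield the other principal theorems of Foulis's paper.

## 1. The theorem and its known proofs

### Setting

We follow the numbering of the arXiv version of [1]. Let $R$ be a real associative algebra with unit $1\ne0$, and let $A\subseteq R$ be a linear subspace. Identify $\lambda\in\mathbb R$ with $\lambda1$. For $a\in A$, let $C(a)$ be the set of elements of $A$ commuting with $a$. Let $CC(a)$ be the set of elements of $A$ commuting with all of $C(a)$.

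The space $A$ is a *synaptic algebra* if the following hold, with all letters denoting elements of $A$.

- **SA1.** $A$ is an archimedean partially ordered vector space with order unit $1$ and norm $\|a\|=\inf\{\lambda>0:-\lambda\le a\le\lambda\}$.
- **SA2.** If $a,b\ge0$ commute, then $ab\ge0$.
- **SA3.** $a^2\in A$ and $a^2\ge0$.
- **SA4.** If $a,b\ge0$, then $aba\ge0$.
- **SA5.** If $b\ge0$ and $aba=0$, then $ab=ba=0$.
- **SA6.** Each $a\ge0$ has a positive square root in $CC(a)$.
- **SA7.** Each $a$ has a *carrier*: an idempotent $a^\circ\in A$ such that $ab=0\iff a^\circ b=0$ for all $b$.
- **SA8.** Each $a\ge1$ has an inverse in $A$.
- **SA9.** If an ascending sequence of pairwise commuting elements of $C(b)$ converges in norm to $a$, then $a\in C(b)$.

Write $P=\{p\in A:p^2=p\}$ for the *projections*, $E=\{e\in A:0\le e\le1\}$ for the *effects*, and $p^\perp=1-p$. Meets and joins are taken in $P$.

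Let $|x|$ be a square root of $x^2$ supplied by SA6, and put $x^\pm=\frac12(|x|\pm x)$. Lemmas 1 and 2 will show that $x^\circ$ and $|x|$ do not depend on any choices.

For $a\in A$, define the spectral bounds, the spectral resolution and the eigenprojections by
$$L=\sup\{\lambda:\lambda\le a\},\qquad U=\inf\{\lambda:a\le\lambda\},$$
$$p_\lambda=1-((a-\lambda)^+)^\circ,\qquad d_\lambda=1-(a-\lambda)^\circ .$$

**Theorem A** (Foulis [1, Theorems 8.4, 8.5, 8.10 and Corollary 8.6]). *For all real $\lambda,\mu,\alpha$:*

1. *$p_\lambda,d_\lambda\in CC(a)$, so all these projections commute with one another.*
2. *$p_\lambda(a-\lambda)\le0\le p_\lambda^\perp(a-\lambda)$.*
3. *If $\lambda\le\mu$, then $p_\lambda\le p_\mu$ and $p_\mu-p_\lambda=p_\mu\wedge p_\lambda^\perp$.*
4. *If $\lambda<\mu$, then $d_\lambda\le p_\lambda\le d_\mu^\perp$.*
5. *$p_\mu=1$ if and only if $\mu\ge U$.*
6. *$p_\lambda=0$ if $\lambda<L$, and $p_\lambda\ne0$ if $\lambda>L$.*
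7. *$p_\alpha=\bigwedge_{\mu>\alpha}p_\mu$.*
8. *$p_\alpha-d_\alpha=\bigvee_{\lambda<\alpha}p_\lambda$.*
9. *Let $\lambda_0<\dots<\lambda_n$ with $\lambda_0<L$ and $\lambda_n\ge U$, and let $\gamma_i\in[\lambda_{i-1},\lambda_i]$. Then the elements $u_i=p_{\lambda_i}-p_{\lambda_{i-1}}$ lie in $P\cap CC(a)$, their sum is $1$, and*
$$\Big\|a-\sum_i\gamma_iu_i\Big\|\le\max_i(\lambda_i-\lambda_{i-1}).$$
*Thus $a=\int\lambda\,dp_\lambda$ in norm, and $(p_\lambda)$ determines $a$.*
10. *$a$ is the norm limit of an ascending sequence of finite linear combinations of the $p_\lambda$.*
11. *An element $b\in A$ commutes with $a$ if and only if it commutes with every $p_\lambda$.*

### Previous proofs

The model is Riesz's proof for bounded operators on Hilbert space [7, Chapter VII]. The definition of $p_\lambda$ and the final Riemann-sum estimate come from there. That proof has a separate argument for monotonicity, and it obtains continuity from strong limits of monotone families of projections. Such limits are not available here, since $A$ need not be norm complete and $P$ need not be $\sigma$-complete.

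Foulis [1] first develops uniqueness of square roots, carriers, polar decomposition, quadratic maps and the orthomodular structure of $P$. He then shows that the maps $x\mapsto pxp$ form a spectral compression base. Finally he imports parts 1–10 from the general theory of Foulis and Pulmannová [2, Theorems 3.1, 3.3–3.6 and Corollary 3.1].

The simplest later treatment I know is by Jenčová and Pulmannová [4, §3.2], who reprove much of that general theory; see also [5]. Their approximation theorem [4, Theorem 3.22] uses a calculus of compatible compressions, a Boolean algebra of projections attached to $a$, and an inductive construction of a monotone chain of projections. To apply it to a synaptic algebra, one must still construct carriers and positive parts and verify the compression-base axioms.

### What is new

Theorem A is Foulis's; the contribution here is the proof. Once carriers and positive parts have been constructed, the intermediate theory is replaced by the inequality
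$$p_\lambda\ \le\ \frac{(\mu-a)^+-(\lambda-a)^+}{\mu-\lambda}\ \le\ p_\mu-d_\mu\qquad(\lambda<\mu).\tag{$\star$}$$
We prove it in two lines, before knowing that $(p_\lambda)$ is monotone. It then does three jobs:

- Its outer terms give monotonicity and the orthogonality of eigenprojections.
- The bounds $0$ and $1$ on its middle term give both continuity formulas.
- Rearranged and summed over a partition, it gives the spectral integral.

The idea behind $(\star)$ is borrowed from convex analysis, where it shows that subgradients are monotone [8, §§23–24].

The proof needs no compression bases, Boolean or lattice structure, polar decomposition, states or functional representation. It also needs no separate uniqueness theorem for square roots.

Sections 2 and 3 contain the whole proof. Section 4 derives the other results highlighted in the introduction of [1], together with the compression-base theorem. Section 5 shows that parts 1–10 require only four of the nine axioms.

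## 2. Two lemmas

We first record some immediate consequences of the axioms.

By SA3, $A$ contains $z=xy+yx=(x+y)^2-x^2-y^2$ for all $x,y\in A$. Hence it contains products of commuting elements, and also $xyx=\frac12(xz+zx-x^2y-yx^2)$.

Since $a\in C(a)$, we have $CC(a)\subseteq C(a)$. So $CC(a)$ is a commutative algebra containing $1$ and $a$. If $x\in CC(a)$, then $C(a)\subseteq C(x)$, and therefore $CC(x)\subseteq CC(a)$.

If $q\in P$, then $q$ and $q^\perp$ are squares, so $q\in E$. By SA4, the map $x\mapsto qxq$ preserves order.

The archimedean property says that $x\le0$ whenever $x\le\varepsilon$ for all $\varepsilon>0$. The bounds $L,U$ are finite because $1$ is a nonzero order unit, and it follows that $L\le a\le U$.

**Lemma 1 (carriers).** *Let $x,y\in A$, $e\in E$ and $p,q\in P$.*

- (a) *If $xy=0$, then $yx=0$.*
- (b) *$xx^\circ=x$ and $x^\circ\in CC(x)$.*
- (c) *If $x\ge0$ and $qxq\le0$, then $xq=0$.*
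- (d) *$e\le q\iff eq^\perp=0$. Hence $x^\circ\le q\iff xq^\perp=0$, and $x^\circ$ is unique.*
- (e) *If $p\le q$, then $q-p\in P$ and $q-p=q\wedge p^\perp$.*

*Proof.* (a) The element $yx=xy+yx$ lies in $A$ and has square $0$. Apply SA5 with $b=1$.

(b) Put $k=1-x^\circ$. Then $x^\circ k=0$, so $xk=0$. Given $c\in C(x)$, put $z=ck+kc\in A$. Then $xz=cxk+xkc=0$, so $x^\circ z=0=zx^\circ$. Thus $kz=zk$, which reads $kck+kc=ck+kck$. Hence $kc=ck$.

(c) SA4 gives $qxq=0$, and SA5 gives $xq=0$.

(d) If $e\le q$, then $q^\perp eq^\perp\le0$, and (c) applies. If $eq^\perp=0$, then $q^\perp e=0$ as well, so $e=qeq\le q$. For the second assertion take $e=x^\circ$.

(e) By (d) and (a), $pq=qp=p$. So $q-p$ is a projection, and it lies below $q$ and $p^\perp$. If $t\in P$ lies below both, then $t(q-p)=t$, so $t\le q-p$ by (d). ∎

**Lemma 2 (maximum principle).** *Let $x\in A$ and $s_\pm=(x^\pm)^\circ$. Then $x^\pm$ and $s_\pm$ are positive elements of $CC(x)$, $s_++s_-=x^\circ$, and*
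$$x^+=\max\{xq:q\in P\cap C(x)\}.$$
*The maximum is attained both at $q=s_+$ and at $q=s_-^\perp$. Moreover, $x^+=0$ if and only if $x\le0$.*

*Proof.* By SA6 and Lemma 1(b), the elements $|x|,x^\pm,s_\pm$ lie in the commutative algebra $CC(x)$. From $4x^+x^-=|x|^2-x^2=0$ and SA7 we get $s_+x^-=s_-x^+=s_+s_-=0$. Since $|x|=x^++x^-$ and $x=x^+-x^-$, this gives
$$x^\pm=|x|s_\pm=\pm xs_\pm .$$
Thus $x^\pm\ge0$ by SA2, and $xs_+=x^+=xs_-^\perp$. For any $q\in P\cap C(x)$, SA2 gives
$$x^+-xq=x^+q^\perp+x^-q\ge0 .$$

If $xy=0$, then $x^\pm y=\pm s_\pm xy=0$, so $(s_++s_-)y=0$. The converse holds because $x=x(s_++s_-)$. Hence the projection $s_++s_-$ is the carrier of $x$.

Finally, $x^+=0$ gives $x=-x^-\le0$, while $x\le0$ gives $0\le x^+=xs_+\le0$. ∎

The maximum does not mention the chosen square root. So $x^+$ and $|x|=2x^+-x$ are independent of that choice. In particular, $x^-=(-x)^+$.

## 3. Proof of Theorem A

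Put
$$g_\lambda=(\lambda-a)^+,\qquad h_\lambda=(a-\lambda)^+=g_\lambda+a-\lambda,\qquad r_\lambda=g_\lambda^\circ .$$
Apply Lemma 2 to $x=\lambda-a$, for which $s_+=r_\lambda$, $s_-=p_\lambda^\perp$ and $x^\circ=d_\lambda^\perp$. All these elements lie in $CC(a)$, and
$$r_\lambda=p_\lambda-d_\lambda,\qquad g_\lambda=(\lambda-a)p_\lambda=(\lambda-a)r_\lambda,\qquad h_\lambda=(a-\lambda)p_\lambda^\perp .$$
Since $g_\lambda,h_\lambda\ge0$, parts 1 and 2 follow.

**The inequality.** Let $\lambda<\mu$. Test the maximum at each parameter with a maximizer for the other:
$$g_\mu\ge(\mu-a)p_\lambda=g_\lambda+(\mu-\lambda)p_\lambda,$$
$$g_\lambda\ge(\lambda-a)r_\mu=g_\mu-(\mu-\lambda)r_\mu .$$
Together these say
$$(\mu-\lambda)p_\lambda\le g_\mu-g_\lambda\le(\mu-\lambda)r_\mu ,$$
which is $(\star)$.

**Parts 3 and 4.** For $\lambda<\mu$, the identity $p_\lambda=d_\lambda+r_\lambda$ and $(\star)$ give $d_\lambda\le p_\lambda\le p_\mu-d_\mu$. The last element lies below both $p_\mu$ and $d_\mu^\perp$. The formula for the meet is Lemma 1(e).

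**Parts 5 and 6.** We have
$$p_\mu=1\iff h_\mu=0\iff a\le\mu\iff U\le\mu .$$
Since $L\le a$, we have $g_L=0$. So $(\star)$ gives $p_\lambda\le r_L=0$ for $\lambda<L$. Conversely, if $p_\lambda=0$, then $\lambda\le a$ by part 2, so $\lambda\le L$.

**Parts 7 and 8.** By $(\star)$, $p_\alpha$ is a lower bound of the family in part 7, and $r_\alpha$ is an upper bound of the family in part 8. Also, $(\star)$ gives $0\le g_\mu-g_\lambda\le\mu-\lambda$, that is,
$$h_\lambda\le h_\mu+(\mu-\lambda),\qquad g_\mu\le g_\lambda+(\mu-\lambda)\qquad(\lambda<\mu).$$
Let $q$ be any projection; it need not commute with $a$.

Suppose $q\le p_\mu$ for all $\mu>\alpha$. Then $h_\mu q=0$, so $qh_\alpha q\le(\mu-\alpha)q\le\mu-\alpha$ for all such $\mu$. Hence $qh_\alpha q\le0$. Lemma 1(c) gives $h_\alpha q=0$, that is, $q\le p_\alpha$.

Suppose $p_\lambda\le q^\perp$ for all $\lambda<\alpha$. Then $g_\lambda q=0$, so $qg_\alpha q\le\alpha-\lambda$ for all such $\lambda$. In the same way $g_\alpha q=0$, that is, $r_\alpha\le q^\perp$.

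**Part 9.** By parts 1, 3, 5 and 6, the $u_i$ are projections in $CC(a)$ with sum $1$. Substitute $g_\lambda=(\lambda-a)p_\lambda$ and $g_\mu=(\mu-a)p_\mu$ in $(\star)$, and use $r_\mu\le p_\mu$. The result is
$$\lambda(p_\mu-p_\lambda)\le a(p_\mu-p_\lambda)\le\mu(p_\mu-p_\lambda).$$
With $\varepsilon=\max_i(\lambda_i-\lambda_{i-1})$, it follows that $-\varepsilon u_i\le(a-\gamma_i)u_i\le\varepsilon u_i$. Summing gives $-\varepsilon\le a-\sum_i\gamma_iu_i\le\varepsilon$.

**Part 10.** Divide $[L-1,U]$ into $2^m$ equal intervals, and let $a_m$ be the sum in part 9 with $\gamma_i=\lambda_{i-1}$. Then $a_m\to a$. Inserting a point $\nu$ between consecutive partition points $\lambda<\mu$ increases such a sum by $(\nu-\lambda)(p_\mu-p_\nu)\ge0$. So $a_m\le a_{m+1}$.

**Part 11.** One direction is part 1. For the other, apply SA9 to the sequence $(a_m)$. ∎

## 4. The other principal results of [1]

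Nothing in this section is needed for Theorem A.

**Theorem B** ([1, Theorem 2.6]). *For $p\in E$ the following are equivalent, where $e,f$ range over $E$:*

- (i) *$p\in P$.*
- (ii) *For $0<\lambda<1$, $\lambda e\le p\iff e\le p$.*
- (iii) *$p$ is an extreme point of $E$.*
- (iv) *If $e,f\le p$ and $e+f\in E$, then $e+f\le p$.*
- (v) *If $e\le p$ and $e\le1-p$, then $e=0$.*

*Proof.* Let $p\in P$. For effects, $e\le p$ is the linear condition $ep^\perp=0$, and $e\le1-p$ is $ep=0$. This gives (ii), (iv) and (v). If $p=\lambda e+(1-\lambda)f$ with $0<\lambda<1$, then $e,f\le p$ by (ii). Now $\lambda(p-e)+(1-\lambda)(p-f)=0$ forces $e=f=p$, which gives (iii).

Conversely, let $p\in E$ and put $w=p(1-p)\ge0$. Since $p-w=p^2$ and $1-p-w=(1-p)^2$, we have $w\le p$ and $w\le1-p$. In particular $w,\,p\pm w\in E$. Each of (ii)–(v) forces $w=0$:

- for (ii), use $\frac12(p+w)\le p$;
- for (iii), use that $p$ is the midpoint of $p\pm w$;
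- for (iv), take $e=p$ and $f=w$;
- for (v), take $e=w$. ∎

**Theorem C** ([1, Theorem 5.6]). *$P$ is an orthomodular lattice, and $(pqp)^\circ=p\wedge(p^\perp\vee q)$ for all $p,q\in P$.*

The construction of joins used here is known [6, Lemma 3.1], [4, Theorem 3.17].

*Proof.* For $t\in P$, Lemma 1(c) shows that $(p+q)t^\perp=0$ if and only if $pt^\perp=qt^\perp=0$. By Lemma 1(d), this says that $p\vee q=(p+q)^\circ$. Since $\perp$ is an order-reversing involution, meets exist too.

If $pq=0$, then $p+q\in P$, so $p\vee q=p+q$. Hence $p\vee p^\perp=1$. For $p\le q$, Lemma 1(e) gives the orthomodular law $p\vee(q\wedge p^\perp)=p+(q-p)=q$.

Now let $p,q$ be arbitrary and put $s=(pqp)^\circ$, so that $s\le p$. For a projection $t\le p$ we have $(pqp)t=pqt$ and $t(pqp)t=tqt$. By Lemma 1(c), $(pqp)t=0\iff qt=0$. In other words, $t\le s^\perp\iff t\le q^\perp$. Thus $p-s=p\wedge s^\perp=p\wedge q^\perp$, and Lemma 1(e) gives
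$$s=p-(p\wedge q^\perp)=p\wedge(p^\perp\vee q).\qquad∎$$

Call $a$ *regular* if $\varepsilon a^\circ\le|a|$ for some $\varepsilon>0$. Call it *von Neumann regular* if $aba=a$ for some $b\in A$ with $ab,ba\in A$.

**Theorem D** ([1, Theorem 7.6 and Theorem 7.4, (i)⇔(iv)]). *The following are equivalent:* (i) *$a$ is von Neumann regular;* (ii) *$a^+$ and $a^-$ are regular;* (iii) *$a$ is regular.*

*Proof.* (i)⇒(ii). Put $x=a^+$. Multiplying $aba=a$ on both sides by $x^\circ$ gives $xbx=x$. Choose a positive integer $n$ with $b\le n$, and put $\varepsilon=1/(2n)$. Let $q$ be the spectral projection of $x$ at $\varepsilon$, and let $w=xq$. Then $0\le w\le\varepsilon$ by SA2 and Theorem A(2). By SA4 and SA2,
$$w=wbw\le nw^2\le n\varepsilon w=w/2 .$$
So $xq=w=0$, and $\varepsilon x^\circ\le\varepsilon q^\perp\le xq^\perp=x=|x|$. For $a^-$, replace $a,b$ by $-a,-b$.

(ii)⇒(iii). Choose one $\varepsilon$ with $\varepsilon(a^\pm)^\circ\le a^\pm$ for both signs. Add the two inequalities and use Lemma 2.

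(iii)⇒(i). The element $c=|a|+\varepsilon(1-a^\circ)$ commutes with $a$ and satisfies $c\ge\varepsilon$ and $ac^2=a^3$. By SA8 it has an inverse in $A$. Then $b=ac^{-2}\in A$ commutes with $a$, and $aba=a$. ∎

Put $J_p(x)=pxp$. Call $x$ *compatible* with $p\in P$ if $x=J_p(x)+J_{p^\perp}(x)$; this is equivalent to $xp=px$.

**Theorem E** ([1, Theorem 8.1]). *The positive linear maps $(J_p)_{p\in P}$ form a spectral compression base. That is, for $p,q,t\in P$ and $d,e,f\in E$:*

- (i) *$J_p(1)=p$; if $e\le p$ then $J_p(e)=e$; and if $J_p(e)=0$ then $e\le p^\perp$.*
- (ii) *$P$ contains $0$, $1$ and $p^\perp$, and it contains $p+q$ whenever $p+q\le1$.*
- (iii) *If $p+q+t\le1$, then $J_{p+t}J_{q+t}=J_t$.*
- (iv) *If $d+e+f\le1$ and $d+e,\,d+f\in P$, then $d\in P$.*
- (v) *There is a least projection above $e$.*
- (vi) *For each $a\in A$ there is $s\in P$, compatible with $a$ and with every projection compatible with $a$, such that $J_{s^\perp}(a)\le0\le J_s(a)$.*

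*Proof.* Lemma 1(c),(d) give (i), and they give (v) with the projection $e^\circ$. Two projections with sum at most $1$ have product $0$, which gives (ii) and (iii).

For (iv), put $p=d+e$ and $q=d+f$. Since $d\le q$ and $e\le q^\perp$, we have $pq=d$. Since also $d\le p$, we get $d^2=dpq=d$.

For (vi), take $s=(a^+)^\circ$ and use Lemma 2. ∎

## 5. Four axioms suffice

Axiom SA2 is known to be redundant, and it is omitted from the list in [3]. The proof above lets us dispense with SA4 and SA5 as well.

**Proposition.** *Parts 1–10 of Theorem A hold assuming only SA1, SA3, SA6 and SA7.*

*Proof.* Their proofs did not use SA8 or SA9. They used SA2, SA4 and SA5 only through the following three facts, which we derive from SA1, SA3 and SA6.

*If $z\in A$ and $z^2=0$, then $z=0$.* Indeed, $0\le(1\pm nz)^2=1\pm2nz$ for all $n$, and $A$ is archimedean.

*If $x,y\ge0$ commute, then $xy\ge0$.* Take square roots $u\in CC(x)$ and $v\in CC(y)$. Then $u$ commutes with $y$, hence with $v$. So $xy=(uv)^2\ge0$.

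*If $x\ge0$ and $q\in P$, then $qxq\ge0$, with equality only if $xq=0$.* Write $x=y^2$ with $y\in A$, and put
$$w=qyq^\perp+q^\perp yq=qy+yq-2qyq\in A .$$
Then $w=qw+wq$, the element $w^2$ commutes with $q$, and
$$qxq=(qyq)^2+qw^2 .$$
Both terms are positive. If their sum is $0$, then $qyq=0$ and $qw^2=0$. It follows that $w^4=w(qw+wq)w^2=0$, so $w=0$. Thus $yq=qyq+wq=0$, and $xq=0$. ∎
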